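# Classification of lump-type and breather wave solutions of the new (3+1)-dimensional Boiti–Leon–Manna–Pempinelli equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the (3+1)-dimensional Boiti–Leon–Manna–Pempinelli equation introduced by Wazwaz. Its lump, interaction and breather solutions have so far been found from particular trial functions. We determine all solutions whose tau function is a finite sum of polynomials times exponentials, with no bound on the degree or the number of terms. We obtain:

(i) a proof that every such solution, on a zero or linear background, is a Pfaffian built from solutions of a linear system;

(ii) the same conclusion when this form is assumed in one direction only, under the conditions of Theorem 1;

(iii) the structure of lumps of every degree, and a sharp bound $|t|^{1/3}$ on their motion;

(iv) nonsingular examples of lump, interaction and breather waves.

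**Keywords:** lump solutions, breather wave solutions, Pfaffians, exponential polynomials.

## 1 Introduction

The Boiti–Leon–Manna–Pempinelli (BLMP) equation [1] is an integrable two-dimensional extension of the KdV equation, used as a model for waves in an incompressible fluid. Many of its solutions are known. Athorne and Nimmo [2] and Ohta [3] constructed Pfaffian solutions. Tang, Lou and Zhang [4] separated the variables. Dubrovsky, Topovsky and Basalaev [5] found solutions with functional parameters on a constant background. Delisle and Mosaddeghi [6] gave Wronskian solutions and a bilinear form on a variable background.

We consider the (3+1)-dimensional version proposed by Wazwaz [7]:
$$(u_x+u_y+u_z)_t+(u_x+u_y+u_z)_{xxx}+\big(u_x(u_x+u_y+u_z)\big)_x=0. \tag{1}$$
Liu and Wazwaz [8] obtained lump, lump–solitary, lump–periodic and breather solutions from four trial functions. Han and Bao [9] found higher-order hybrid solutions for time-dependent coefficients.

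These works construct solutions, and we prove a converse. The closest completeness results known to us are Krichever's for rational KP solutions [10] and that of Kac and van de Leur [11] for polynomial tau functions of the whole BKP hierarchy. Here only one equation is assumed, and arbitrarily many exponentials with incommensurate wave numbers are allowed.

We borrow from Shiota [12] and Krichever [13] the idea of constructing a formal wave function with simple poles, using the absence of flow-invariant subvarieties. Krichever and Zabrodin [14] showed that one meromorphic solution of the linear problem suffices for this locally. The constraint on the wave operator used below is the BKP condition of [15].

Put $X=x-y$, $Y=y$, $Z=z-y$. Then $\partial_x=\partial_X$ and $\partial_x+\partial_y+\partial_z=\partial_Y$, so Eq. (1) becomes the BLMP equation
$$u_{Yt}+u_{XXXY}+(u_Xu_Y)_X=0. \tag{2}$$
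The variable $Z$ is a parameter. We fix it, and all data below may depend on it. Under the transformation
$$u=q(Y)+6(\ln\xi)_X, \tag{3}$$
Eq. (2) says that
$$E=\frac{(D_YD_t+D_X^3D_Y+q_YD_X^2)\,\xi\cdot\xi}{2\xi^2} \tag{4}$$
is independent of $X$. The factor $-2$ used in [8] in place of $6$ corresponds to a coefficient $-3$ in the nonlinear term. The four solutions displayed in [8] satisfy $u_Y=0$, and every function with this property solves Eq. (2).

Section 2 treats Pfaffian solutions. Section 3 proves the classification. Section 4 applies it to lumps, and Section 5 to interaction and breather waves. Section 6 concludes.

## 2 Pfaffian solutions

Functions are complex and meromorphic. When we integrate or solve a linear ODE, we work near a generic point. Write $\partial=\partial_X$, use a prime for the $X$-derivative, and put $a\wedge b=ab^T-ba^T$. Define
$$v=u_X/3,\qquad w=u_Y/3,\qquad L=\partial_t+\partial^3+3v\partial,\qquad J=\partial_Y+\partial^{-1}w .$$
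Since $v_Y=w'$, expansion gives
$$\partial[L,J]=(L+3v')(\partial\partial_Y+w)-(\partial\partial_Y+w)L=w_t+w'''+3(vw)'. \tag{5}$$
Thus Eq. (2) is equivalent to $[L,J]=0$.

A *seed* is a solution $u_0=q(Y)+6(\ln h)'$ in which either $q=0$ and $h(X,t)$ is arbitrary, or $h=e^{\gamma X}$ and $q$ is arbitrary. Its data are denoted by $v_0,w_0,L_0,J_0$. Note that $w_0'=0$ and $v_0w_0=0$.

Let $\theta$ be an $n$-vector satisfying
$$L_0\theta=0,\qquad \theta_{XY}+w_0\theta=0. \tag{6}$$
Then the following equations for a skew matrix $\Omega$ are compatible:
$$\Omega'=\theta'\wedge\theta,\qquad \Omega_Y=\theta\wedge\theta_Y,\qquad \Omega_t=\theta_t\wedge\theta+2\theta''\wedge\theta'. \tag{7}$$
Put
$$P=\operatorname{Pf}\Omega\quad(n\text{ even}),\qquad P=\operatorname{Pf}\begin{pmatrix}\Omega&\theta\\-\theta^T&0\end{pmatrix}\quad(n\text{ odd}),$$
with $P=1$ for $n=0$. The matrix $G=\frac12(\Omega+\theta\theta^T)$ has $\det G=2^{-n}P^2$. Eqs. (7) are equivalent to
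$$G'=\theta'\theta^T,\qquad G+G^T=\theta\theta^T \tag{8}$$
together with the vanishing of the skew matrices
$$S=G_Y-\theta\theta_Y^T,\qquad T=G_t-\theta_t\theta^T-\theta''\wedge\theta'.$$

We use pseudodifferential operators in $\partial$ and the rule $\partial^{-1}b'\partial^{-1}=b\partial^{-1}-\partial^{-1}b$. Linear independence and tensor products in this section are over the functions independent of $X$. The map $\sum a_i\otimes b_i\mapsto\sum a_i\partial^{-1}b_i$ is injective, as one sees by expanding in $\partial^{-1}$ and using a Wronskian.

**Lemma 1.** Let $\theta$ and an invertible $G$ satisfy only Eq. (8). Put
$$\alpha=G^{-T}\theta,\qquad p=\alpha^T\theta',\qquad \epsilon=1-\alpha^T\theta,\qquad K=1-\alpha^T\partial^{-1}\theta',$$
and let $v=v_0+p'$, $w=w_0+p_Y$. Then $p=(\ln\det G)'$, $\epsilon=\pm1$ and $\alpha'=-G^{-1}\theta'$. For any function $v_0$,
$$G^TL\alpha=(I-\theta\alpha^T)L_0\theta+T\alpha, \tag{9}$$
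$$LK-KL_0=-(L\alpha)^T\partial^{-1}\theta'-\alpha^T\partial^{-1}(L_0\theta)'. \tag{10}$$
If $\theta_{XY}+w_0\theta=0$, then $S'=0$ and
$$G^T(\alpha_{XY}+w\alpha)=S\alpha'. \tag{11}$$

*Proof.* Eq. (8) gives $p=\operatorname{tr}G^{-1}G'$, $G^{-1}+G^{-T}=\alpha\alpha^T$ and $G\alpha=-\epsilon\theta$. Evaluating $\alpha^TG\alpha$ in two ways gives $\epsilon^2=1$. Differentiating $G^T\alpha=\theta$ gives $G^T\alpha'=\theta'-p\theta$. Hence $\alpha'=-G^{-1}\theta'$, $\alpha'^T\theta'=-p^2/2$ and $\alpha^T\theta''=p'+p^2/2$. Further differentiation gives
$$\begin{aligned}
G^T\alpha''&=\theta''-p\theta'+(\tfrac12p^2-p')\theta,\\
G^T\alpha'''&=\theta'''-p\theta''+(\tfrac12p^2-2p')\theta'+(3pp'-\alpha^T\theta''')\theta,\\
G^T\alpha_t&=\theta_t+p\theta''-(\tfrac12p^2+p')\theta'-(\alpha^T\theta_t)\theta+T\alpha .
\end{aligned}$$
Adding the last two lines to $3vG^T\alpha'$ proves Eq. (9).

The negative-order part of $LK-KL_0$ is the right side of Eq. (10). Its differential part is
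$$3(v-v_0-p')\partial-3\big[(\alpha'^T\theta')'+(v-v_0)p\big]=0.$$

Finally, $S'=\theta_{XY}\wedge\theta=0$ and $G^T\alpha_Y=\epsilon\theta_Y+S\alpha$. Differentiate the latter in $X$ and use $\theta'^T\alpha_Y=p_Y+(1-\epsilon)w_0$ to obtain Eq. (11). ∎

If Eqs. (6) and (7) hold and $P\not\equiv0$, then $L\alpha=0$ and $\alpha_{XY}+w\alpha=0$. Applying Eq. (5) to $\alpha$ shows that
$$u=u_0+6(\ln P)' \tag{12}$$
solves Eq. (2). (If $\alpha=0$, then $u=u_0$.) This is the construction of [2,3]. The next result recognizes these solutions.

**Proposition 1.** Suppose that an operator $K=1-\alpha^T\partial^{-1}\beta$, with finite vectors $\alpha,\beta$, satisfies
$$\alpha^T\beta=\tfrac13(u-u_0),\qquad K\partial^{-1}K^*=\partial^{-1},\qquad LK=KL_0,\qquad JK=KJ_0 . \tag{13}$$
Then $u$ has the form (12). Moreover, $K$ is the operator of Lemma 1, and both $\theta'$ and $\alpha'$ have independent entries.

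*Proof.* Choose the length $n$ minimal, so that $\alpha$ and $\beta$ each have independent entries. Choose $\theta$ with $\theta'=\beta$, and $G$ satisfying Eq. (8). Put $\epsilon=1-\alpha^T\theta$ and $\sigma=\theta-G^T\alpha$. Then $K\partial^{-1}=\epsilon\partial^{-1}+\alpha^T\partial^{-1}\theta$, and the second condition becomes
$$\epsilon\otimes\epsilon+\alpha^T\otimes\sigma+\sigma^T\otimes\alpha=1\otimes1 .$$
Modulo the span of the $\alpha_i$, this gives $\epsilon\equiv\pm1$. Shifting $\theta$ by an $X$-independent vector, and choosing $G$ again, makes $\epsilon=\pm1$. Then $\sigma=A\alpha$ with $A$ skew and independent of $X$. Replacing $G$ by $G+A^T$ gives $G^T\alpha=\theta$.

If $Gc=0$, then $\theta^Tc=0$, so $Gc'=-G'c=0$. The kernel of $G$ is therefore closed under $\partial$ and has a basis independent of $X$. Since $\theta'$ has independent entries, the kernel is zero. Lemma 1 now applies.

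If $c^T\alpha'=0$ with $c'=0$, then $r^T=c^TG^{-1}$ satisfies $r^T\theta'=0$ and $r'=0$. Hence $c=0$, so $\alpha'$ has independent entries.

We may still replace $(\theta,\alpha,G)$ by $(\Psi^{-1}\theta,\Psi^T\alpha,\Psi^{-1}G\Psi^{-T})$ with $\Psi=\Psi(Y,t)$. By Eq. (10), $(L_0\theta)'=A_1\theta'$ for a matrix $A_1(Y,t)$. Taking $\Psi_t=A_1\Psi$ makes $\ell=L_0\theta$ independent of $X$, and then $L\alpha=0$.

Now $T'=\theta'\wedge\ell$, so $T=\theta\wedge\ell+T_0$ with $T_0'=0$. Eq. (9) reduces to $\epsilon\ell+T_0\alpha=0$. Since $\alpha'$ has independent entries, $T_0=0$ and $\ell=0$. Thus $L_0\theta=0$ and $T=0$.

The negative-order part of $\partial(JK-KJ_0)=0$ is
$$(\alpha_{XY}+w\alpha)^T\partial^{-1}\theta'+\alpha'^T\partial^{-1}(\theta_{XY}+w_0\theta)=0.$$
Hence $\theta_{XY}+w_0\theta=A_2(Y,t)\theta'$. Applying $L_0+3v_0'$ and using Eq. (5) gives $A_{2,t}=0$. A change $\Psi(Y)$ with $\Psi_Y=A_2\Psi$ makes $A_2=0$. Then $\alpha_{XY}+w\alpha=0$, and Eq. (11) gives $S=0$. So Eqs. (6) and (7) hold, and $u-u_0=3p=6(\ln P)'$. ∎

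## 3 Exponential-polynomial solutions

Let $s$ be $X$ or $Y$. We call $\xi$ an *exponential polynomial in $s$* if it is a nonzero finite sum
$$\xi=\sum_{j\ge0,\ \gamma\in\mathbb C}a_{j\gamma}\,s^je^{\gamma s}, \tag{14}$$
where the $a_{j\gamma}$ are arbitrary meromorphic functions of the other variables. Order the monomials $s^je^{\gamma s}$ lexicographically by $(j,\operatorname{Re}\gamma,\operatorname{Im}\gamma)$. The four trial functions of [8], and their extensions to any degree and number of terms, have this form in both $X$ and $Y$.

**Theorem 1.** Let $u=q(Y)+6(\ln\xi)_X$ solve Eq. (2).

**(a)** Suppose that $q=0$ and that $\xi$ is an exponential polynomial in $Y$, with leading coefficient $h(X,t)$. Then $u=6(\ln hP)_X$, where $P$ is a Pfaffian over the seed $6(\ln h)_X$. Here
$$\theta=\phi(X,t)+\chi(Y),\qquad \Omega=\Omega_0(X,t)+\phi\wedge\chi+\Omega_1(Y), \tag{15}$$
and the entries of $\chi$ and $\Omega_1$ are quotients of exponential polynomials.

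**(b)** Suppose that $\xi$ is an exponential polynomial in $X$ and has no $Y$-independent factor other than single terms $c(t)e^{\gamma X}$. Then $u=q+6\gamma+6(\ln P)_X$ for a constant $\gamma$. If $q$ is not constant, each $\theta_i$ is a finite constant linear combination of functions
$$\partial_k^{\,j}\exp\Big(kX-k^3t-\frac{q(Y)}{3k}\Big),\qquad k\ne0 . \tag{16}$$
If $q$ is constant, each $\theta_i$ is such a combination of functions $\partial_k^{\,j}e^{kX-k^3t}$, $k\in\mathbb C$, plus a function of $Y$.

**(c)** If $q=cY$ with $c\neq0$, and $\xi$ is an exponential polynomial in both $X$ and $Y$, then the factor condition in (b) holds automatically.

Conversely, all data as in (a) or (b) with $P\not\equiv0$ give solutions with a tau function of the form (14).

Thus (a) and (c) classify, with no side condition, all solutions on a background $q=cY$ whose tau function is an exponential polynomial in the space variables.

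### 3.1 An integration lemma

Take $s=Y$ in case (a) and $s=X$ in case (b). Let $\mathbb F$ be the field of meromorphic germs in the other two variables. Choose a basis $\gamma_1,\dots,\gamma_d$ of the group generated by the exponents in Eq. (14), and put $e_i=e^{\gamma_is}$. The ring
$$R=\mathbb F[s,e_1^{\pm1},\dots,e_d^{\pm1}]$$
has unique factorization, and $\partial_s$ maps it onto itself. A nonzero ideal closed under $\partial_s$ is all of $R$. Indeed, a suitable polynomial in $\partial_s$ reduces any nonzero element to a unit $ae^{\gamma s}$.

Call a fraction of elements of $R$ *small* if it is zero, or if both of the following hold:

1. Its numerator has a lower leading monomial than its denominator.
2. In each $e_i$ and each $e_i^{-1}$, the degree of its numerator is at most that of its denominator.

Small fractions are closed under sums, products, multiplication by $\mathbb F$, and $\partial_X,\partial_Y,\partial_t$. The only small element of $R$ is $0$. In particular, a small fraction independent of $s$ is zero.

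**Lemma 2.** Let $f,g\in R$ be coprime. Suppose that $b\in R[1/f]$ is small, $r\in R[1/(fg)]$, and $b-r_s\in R[1/g]$. Then there is a small $\kappa\in R[1/f]$ with $\kappa_s=b$ and $\kappa-r\in R[1/g]$.

*Proof.* The $R$-module $V=R[1/f]+R[1/g]$ is closed under $\partial_s$ and contains $r_s$. The ideal $\{a\in R:ar\in V\}$ is nonzero. It is closed under $\partial_s$, because $a_sr=(ar)_s-ar_s$. Hence $r=r_1+r_2$ with $r_1\in R[1/f]$ and $r_2\in R[1/g]$. Now
$$b-\partial_sr_1\in R[1/f]\cap R[1/g]=R,$$
so this element equals $\partial_sr_0$ for some $r_0\in R$. Put $\kappa=r_0+r_1$.

Suppose that $\kappa$ had a top term $ce_i^{\pm m}$ with $m>0$ and $c$ free of $e_i$. Its $s$-derivative would vanish by condition 2 for $b$, which is impossible. So $\kappa$ satisfies condition 2.

Next expand $\kappa$ as a Hahn series in decreasing monomials, and suppose that its leading monomial is $s^je^{\gamma s}>1$. If $\gamma\ne0$, this monomial occurs in $\kappa_s$. If $\gamma=0$, then $j\ge1$ and $s^{j-1}$ occurs in $\kappa_s$. Both contradict condition 1 for $b$. Subtracting an element of $\mathbb F$ therefore makes $\kappa$ small. ∎

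### 3.2 Proof of Theorem 1

**Step 1: normalization.** Factor $\xi=ae^{\gamma s}\prod f_i^{m_i}$, where $a\in\mathbb F$ and each irreducible $f_i$ has leading term a power of $s$ with coefficient $1$. All logarithmic derivatives of $f_i$ are small. Hence $f_i$ divides its derivative in some variable only if it is independent of that variable.

In case (a), put $h=a$ and discard the factors independent of $X$, which do not affect $u$. In case (b), put $h=e^{\gamma X}$. Let $f$ be the product of the remaining $f_i^{m_i}$. Then $u=u_0+6f'/f$, and no remaining $f_i$ divides $\partial_Xf_i$ or $\partial_Yf_i$. If $f=1$, take $n=0$.

Otherwise put
$$\psi=f_Y/f+\tfrac12w_0X,\qquad g=f\psi\in R .$$
The expression (4), formed with $hf$, equals $L\psi$. It is small because $v_0w_0=0$. It is independent of $X$, so it has no pole at any $f_i$. Thus it is a small element of $R$, and $L\psi=0$.

The coefficient of its fourth-order pole at $f_i$ is $6m_i(m_i-1)(\partial_Xf_i)^3\partial_Yf_i$. Hence $m_i=1$, and $f$ and $g$ are coprime.

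**Step 2: a Moutard transformation.** Apply Eqs. (9) and (10) with $n=1$, $\theta=\psi$, $G=\psi^2/2$, and with $L$ in place of $L_0$. We obtain
$$\tilde LU=UL,\qquad U=1-2\psi^{-1}\partial^{-1}\psi',$$
where $\tilde L$ has potential $v_0+2(\ln g)''\in R[1/g]$. Since $U=\psi^{-1}\partial^{-1}\psi^2\partial\psi^{-1}$, its inverse is obtained by replacing $\psi$ with $1/\psi$. Therefore
$$fU^{-1}=f-2g\,\partial^{-1}(f/g)' \tag{17}$$
has coefficients in $R[1/g]$.

**Step 3: the wave operator.** Put $\mathcal E(K)=LK-KL_0$ and $\mathcal F(K)=JK-KJ_0$. We construct $K=1+\sum_{m\ge1}\kappa_m\partial^{-m}$ with small $\kappa_m\in R[1/f]$, such that $\mathcal E(K)=\mathcal F(K)=0$ and $UK$ has coefficients in $R[1/g]$.

Suppose that $\hat K=1+\dots+\kappa_{m-1}\partial^{1-m}$ has been found, with
$$\mathcal E(\hat K)=-3a\,\partial^{2-m}+\cdots,\qquad \mathcal F(\hat K)=-b\,\partial^{-m}+\cdots,\qquad U\hat K=\tilde K-r\,\partial^{-m}+\cdots .$$
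Here dots denote lower orders, and $\tilde K$, the part of order greater than $-m$, has coefficients in $R[1/g]$. This holds for $m=1$. The elements $a,b\in R[1/f]$ are small, and $r\in R[1/(fg)]$. To continue we need
$$\kappa_m'=a,\qquad \partial_Y\kappa_m=b,\qquad \kappa_m-r\in R[1/g].$$

Since $[L,J]=[L_0,J_0]=0$, we have $J\mathcal E-\mathcal EJ_0=L\mathcal F-\mathcal FL_0$. The coefficient of $\partial^{2-m}$ gives $a_Y=b'$. The same coefficient in
$$U\mathcal E(\hat K)=\tilde L\,U\hat K-U\hat KL_0$$
gives $a-r'\in R[1/g]$. Consequently $(b-r_Y)'=(a-r')_Y\in R[1/g]$. Differentiation in $X$ raises the order of a pole at each $f_i$, so $b-r_Y\in R[1/g]$ as well.

Apply Lemma 2 to $b$ in case (a), and to $a$ in case (b). This gives $\kappa_m$ satisfying one of the two differential equations. The error in the other is small and independent of $s$, so it vanishes. The induction is complete. For the same reason, $\kappa_1=-\frac13(u-u_0)$.

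**Step 4: the BKP condition.** The anti-involution $A^\dagger=\partial^{-1}A^*\partial$ changes the sign of each of $L,J,L_0,J_0$. Hence $KK^\dagger-1$ commutes with $L$ and $J$. If it were nonzero, its leading coefficient would be independent of $X$ and $Y$. Its coefficients are small, so it is zero. Thus $K\partial^{-1}K^*=\partial^{-1}$.

**Step 5: finite rank.** By Eq. (17), $fK=(fU^{-1})(UK)$ has coefficients in $R[1/g]\cap R[1/f]=R$. So every $\kappa_m$ lies in the space $W$ of small elements of $f^{-1}R$, which is finite-dimensional over $\mathbb F$. Let $\omega$ be a column listing a basis of $W$. Then
$$K=1+\omega^TB,$$
where $B$ is a column of pseudodifferential operators with coefficients in $\mathbb F$.

A nonzero element of $W$ has a pole, so its $s$-derivative has a double pole and is not in $W$. Hence there is an $\mathbb F$-linear map $\Lambda$ on fractions that kills $W$ and sends $\partial_s\omega_i$ to the $i$-th coordinate vector. We apply $\Lambda$ to operators coefficient by coefficient.

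In case (a), the equation $\partial\mathcal F(K)=0$ reads
$$w+\big(\omega_Y^T\partial+\omega_{XY}^T+w\omega^T\big)B=0 .$$
It gives $(\partial+A_0)B=-\Lambda(w)$, with $A_0$ a matrix over $\mathbb F$.

In case (b), $B$ commutes with $\partial$, and $\mathcal E(K)=0$ reads
$$3v\partial+\omega^TB_t+\big[3\omega'^T\partial^2+3(\omega''+v\omega)^T\partial+(L\omega)^T\big]B=0 .$$
It gives $(3\partial^2+A_1\partial+A_0)B=-3\Lambda(v)\partial$, with matrices over $\mathbb F$. This is a first-order system for the pair $(B,\ \partial B+\Lambda(v))$.

In both cases, $B$ is part of a column $\mathbf B$ satisfying $(\partial+\mathbf A)\mathbf B=\mathbf b$, with $\mathbf A,\mathbf b$ over $\mathbb F$. If $\Phi$ is invertible and $\Phi'=-\mathbf A\Phi$, then $\mathbf B=\Phi\,\partial^{-1}\Phi^{-1}\mathbf b$. Thus $K=1-\alpha^T\partial^{-1}\beta$ with finite vectors, and Proposition 1 gives Eq. (12).

**Step 6: the data in case (a).** Eqs. (6) and (7) with $w_0=0$ give Eq. (15). Since $\beta=\phi'$ is independent of $Y$, its Wronskian matrix is invertible over $\mathbb F$. The relations $\kappa_m=(-1)^m\alpha^T\beta^{(m-1)}$ therefore show that $\alpha$ is rational over $R$.

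Differentiate $G^{-1}\beta=-\alpha'$ repeatedly, using $(G^{-1})'=\alpha'\alpha^T$. This shows that $G$ is rational over $R$, and hence so is $\theta=G^T\alpha$. Fixing $X,t$ gives the assertion about $\chi$ and $\Omega_1$.

**Step 7: the data in case (b).** Here $\mathbf A$ and $\mathbf b$ are independent of $X$. So $\theta$ is annihilated by a monic polynomial $Q(\partial)$ with coefficients independent of $X$. Choose $Q$ of least degree.

Eq. (6) gives $Q_t\theta=0$ and $Q_Y\partial\theta=0$. Thus $Q_t=0$ and $\partial\,Q_Y=cQ$ for some $c(Y)$. Comparing the lowest power of $\partial$ in $Q$ gives $c=0$. Hence $Q$ has constant coefficients.

Split $\theta$ into terms $e^{kX}\times(\text{polynomial in }X)$, each of which satisfies Eq. (6). For $k\ne0$, expand in the functions (16). Eq. (6) makes the coefficients constant. For $k=0$ and $w_0\not\equiv0$, the top power of $X$ in the second equation shows that the term vanishes. For $k=0$ and $w_0=0$, the term is a polynomial solution of $\phi_t+\phi'''=0$ plus a function of $Y$.

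**Step 8: part (c) and the converse.** Take $s=Y$, and let $h$ be the leading coefficient of $\xi$. Modulo small fractions, the right side of Eq. (5) is $2c(\ln h)'''$. Hence $(\ln h)'''=0$, and $h$ has no zeros in $X$. A $Y$-independent factor other than a single exponential has a complex zero in $X$ for generic $t$. This would be a zero of $h$, which proves (c).

The converse follows from Section 2, after clearing a denominator depending only on $Y$ in case (a). ∎

The factor condition in (b) cannot be dropped. For example,
$$\xi=X^3(X^3+48t+Y)$$
is a solution of type (a) with $h=X^3$ and $n=1$. If it had the form in (b), the identity $\alpha^T\theta'=2(\ln P)'$ would force some $\alpha_i$ to have a pole at $X=0$, of order $j\ge1$. The leading term of $L\alpha_i=0$ would give $(j+1)(j+2)=18$, which is impossible.

## 4 Lump solutions

We now take $q=0$ and let $\xi$ be a polynomial in $X$ and $Y$ of any degree. A lump must decay along $(1,1,1)$, so we assume that $u\to0$ as $Y\to\infty$.

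**Theorem 2.** Under these assumptions, $u=6(\ln P)_X$ with data (15). The functions $\chi$ and $\Omega_1$ are rational. The $\phi_i$ are polynomial solutions of $\phi_t+\phi'''=0$, with degrees $\lambda_1>\dots>\lambda_n\ge1$ in $X$. With $N=\sum\lambda_i$,
$$P=\sum_{i+3j\le N}c_{ij}(Y)X^it^j,\qquad c_{N0}=\text{const}\ne0 . \tag{18}$$
Consequently:

1. For generic fixed $Y$, all complex poles of $u$ satisfy $|X|\le C(1+|t|^{1/3})$. In particular, $u\to0$ along every line $X=X_0+ct$ with $c\ne0$.
2. If $u$ is real, nonsingular for all times and dependent on $t$, then $N\ge6$.

*Proof.* Since $u\to6h'/h$, we have $h'=0$, and Theorem 1(a) applies with $v_0=0$. Expand at $Y=\infty$:
$$w=\sum_{i\ge1}w_iY^{-i-1},\qquad K=\sum_{j\ge0}K_jY^{-j},\qquad K_0=1 .$$
The $w_i$ are polynomials in $X$. The equation $K_Y=-\partial^{-1}wK$ gives
$$jK_j=\sum_{i=1}^j\partial^{-1}w_iK_{j-i}.$$
By induction, each $K_j$ with $j\ge1$ is a finite sum of terms $a\partial^{-1}b$ with $a,b$ polynomial in $X$.

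Expand $\phi'$ modulo polynomials in a basis, and let $c$ be one of the coefficient vectors. Since $K=1-\alpha^T\partial^{-1}\phi'$, every Laurent coefficient of $\alpha^Tc$ at $Y=\infty$ vanishes. The entries of $\alpha$ are independent, so $c=0$. Thus $\phi$ is polynomial in $X$, and $\phi_t=-\phi'''$ makes it polynomial in $t$. A constant linear change makes the $\phi_i$ monic with distinct positive degrees.

Give $X$ weight $1$ and $t$ weight $3$. Then $G_{ij}$ has weight at most $\lambda_i+\lambda_j$, and its coefficient of $X^{\lambda_i+\lambda_j}$ is $\lambda_i/(\lambda_i+\lambda_j)$. These numbers have nonzero determinant by Cauchy's formula. Since $P^2=2^n\det G$, Eq. (18) follows.

The usual bound for the roots $X_j$ of a polynomial, together with $u=6\sum_j(X-X_j)^{-1}$, proves statement 1. If $N\le5$, the real polynomial $P/c_{N0}$ is at most linear in $t$. If it depends on $t$, it has a real zero, and there $u$ has a pole. This proves statement 2. ∎

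Both bounds are attained. For a function $\rho(Y,Z)$, take
$$\theta=(X^4-24Xt-3\rho^2,\ \ X^2+\rho)^T .$$
Integrating Eq. (7) gives
$$\xi=3P=(X^3-3\rho X+12t)^2+9\rho X^4+3\rho^3 . \tag{19}$$
With $\rho=1+Y^2+Z^2$, this is positive everywhere. Its part of degree six in $(X,Y,Z)$ is positive definite, so at each time $u$ decays in all three space directions.

Put $X=-(12t)^{1/3}+\delta$. As $t\to\pm\infty$, we have $\xi/[9(12t)^{4/3}]\to\delta^2+\rho$ and
$$u\to\frac{12\delta}{\delta^2+1+Y^2+Z^2}.$$
Thus solution (19) is a fully localized lump that moves like $t^{1/3}$.

## 5 Interaction and breather wave solutions

By Theorem 1, every mixture of lumps, solitary waves, periodic waves and breathers of the form considered here comes from a choice of seed, $\theta$ and $\Omega$. The solutions displayed in [8] are the case $n=0$. The case $n=1$ gives the separated solutions $\xi=h(\phi+\chi)$ familiar from [4].

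As an illustration with $n=2$, take the zero seed, real nonzero $k,l$, and
$$\theta=(e^\eta-e^{lY},\ \ \phi+\chi)^T,\qquad \eta=kX-k^3t .$$
Let $\phi,\tilde\phi$ solve $\phi_t+\phi'''=0$, and suppose that
$$(k+\partial_X)\tilde\phi=(k-\partial_X)\phi,\qquad (l+\partial_Y)\tilde\chi=(l-\partial_Y)\chi .$$
Then Eq. (7) is solved by
$$\xi=\Omega_{12}=e^\eta(\tilde\phi+\chi)+e^{lY}(\phi+\tilde\chi). \tag{20}$$
Put $\zeta=mX+m^3t$ and $\Delta=2\arctan(m/k)$, and let $m$ and $b$ be real with $|b|<1$.

The choice $\phi=X^2+b\cos\zeta$, $\chi=1+Y^2+Z^2$ gives a lump interacting with a periodic wave and a solitary wave:
$$\begin{aligned}\xi={}&e^\eta\big[(X-2/k)^2+Y^2+Z^2+1+b\cos(\zeta-\Delta)\big]\\&+e^{lY}\big[X^2+(Y-2/l)^2+Z^2+1+b\cos\zeta\big].\end{aligned}$$

The choice $\phi=b\cos\zeta$, $\chi=\cosh\nu Y+Z^2$, with real $\nu$ and $0<|\nu|<|l|$, gives a breather crossing a solitary wave:
$$\begin{aligned}\xi={}&e^\eta\big[\cosh\nu Y+Z^2+b\cos(\zeta-\Delta)\big]\\&+e^{lY}\Big[\cosh\Big(\nu Y-\ln\frac{l+\nu}{l-\nu}\Big)+Z^2+b\cos\zeta\Big].\end{aligned}$$

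Both functions are positive everywhere, and both solutions have $u_x+u_y+u_z\not\equiv0$.

## 6 Conclusion

On a zero or linear background, every solution of Eq. (1) with an exponential-polynomial tau function is a Pfaffian solution. No trial function made of polynomials, exponentials and trigonometric functions can produce anything else, however many terms it has. Lumps of every degree on the zero background come from polynomial solutions of the linear Airy equation, and at fixed $Y,Z$ they move at most like $|t|^{1/3}$. The classification is over the complex numbers. We have not determined which Pfaffian data give real nonsingular solutions in general.
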